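\documentclass[a4paper,envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{xspace}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\dwc}{\mathsf{dwc}}
\newcommand{\conv}{\mathsf{conv}}
\newcommand{\PONE}{\textsf{Player~1}\xspace}
\newcommand{\PTWO}{\textsf{Player~2}\xspace}
\newcommand{\startpara}[1]{\par\vskip5pt\noindent{\bf #1.}}

\title{A Short Proof of Decidability for Two-objective Stopping Stochastic Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We consider turn-based stochastic games in which one player must keep two
expected total rewards above given thresholds against every behaviour of the
opponent. Brenguier and Forejt proved that if the game is stopping, then its
Pareto curves have finitely many extremal points. Their proof tracks
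accumulation points and slopes through the game and analyses an auxiliary
betting game.

We give a short proof of their theorem by elementary convexity. We show that a
lexicographically optimal point remains optimal when the weights of the two
objectives are slightly perturbed, and we conclude by compactness. This
recovers the decidability of the two-objective problems for total reward in
stopping games and for discounted reward in all games.
\end{abstract}

\section{Introduction}

A controller rarely has a single goal. It may have to deliver a service while
saving energy, in an environment that is partly random and partly hostile.
Turn-based stochastic games model such situations: \PONE stands for the
controller, \PTWO for the hostile part of the environment, and stochastic
states for chance. Each goal is described by rewards that accumulate along the
play, and \PONE looks for one strategy that keeps every expected total reward
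above its threshold, whatever \PTWO does. The best trade-offs between the
thresholds form the \emph{Pareto curve}.

The sets of achievable thresholds are convex and satisfy a system of fixpoint
equations~\cite{CFKSW13}. Iterating the equations approximates these sets, but
the iterates can have more and more extremal points, and it is not obvious that
the limit has a finite description. The main theorem of Brenguier and
Forejt~\cite{BF16} says that it does when there are two objectives and the game
is \emph{stopping}, that is, ends almost surely. They follow a supposed
accumulation point of extremal points from state to state, compare one-sided
slopes near it for each kind of state, and reach a contradiction through an
\emph{inverse betting game}. The details take up a long appendix.

We replace this analysis by the study of one number per state. Fix weights for
the two objectives, and select in every state an achievable point that is best
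for these weights, breaking ties lexicographically. Now move the weights
slightly in the direction of the tie-break, and call the loss incurred by
keeping the selected point the \emph{regret} of the state. The regret of a
player's state is at most the largest regret of a successor, and the regret of
a stochastic state is the average over its successors. In a stopping game this
forces all regrets to be zero. So two points serve a whole neighbourhood of
weights, and by compactness finitely many points serve all weights.

\startpara{Related work}
The fixpoint equations come from \cite{CFKSW13,BKTW15}. The theorem we prove,
and the way decidability is derived from it, are due to Brenguier and
Forejt~\cite{BF16}. Our use of the same weights in all states is the
counterpart of their idea of preserving a slope along transitions. Later work
approximates Pareto curves for any number of reachability
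objectives~\cite{ACKWW20} and treats qualitative objectives~\cite{GLM26}. Both
papers refer to \cite{BF16} for the two-objective case, and we know of no other
proof of it.

Related finiteness results hold for equilibrium payoffs of two-player repeated
and stochastic games~\cite{AS14,ABS20}. In particular, Abreu, Brooks and
Sannikov~\cite{ABS20} optimise in all states along a common rotating direction,
and distinguish payoffs inherited from successors from payoffs at which a
constraint binds; see also \cite{ZCC24} for finite horizons. We make a similar
distinction. Their constraints are half-planes, whereas we must intersect
convex sets of unknown shape. Parametric objectives and lexicographic
perturbation are classical in linear programming~\cite{GS55,DOW55}. Our maximum
principle is a standard argument for the uniqueness of values in stopping games
(cf.~\cite{Condon92}).

\startpara{Our contribution}
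We prove the theorem of \cite{BF16} in full, for rewards of either sign and any
number of successors per state. The proof consists of three short lemmas and
uses no slopes, accumulation points or auxiliary games. It starts from the same
fixpoint equations as \cite{BF16} and uses no lemma of that paper. As a
by-product, the argument shows that the stopping assumption can be dropped from
the finiteness theorem when the rewards are non-negative and the achievable
sets are bounded from above.

\startpara{Outline of the paper}
Sec.~\ref{sec:prelims} recalls the model and the equations, and
Sec.~\ref{sec:two} contains the proof. For completeness,
Appendix~\ref{app:eqns} derives the equations from the definitions.
Appendix~\ref{app:nonstop} gives the by-product.

\section{Preliminaries on stochastic games}\label{sec:prelims}

Vectors in $\R^2$ are compared componentwise, and $[x,y]$ is the segment from
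$x$ to $y$. Sums and scalar multiples of sets are taken pointwise. We write
$\conv(X)$ for the convex hull of $X$ and
$\dwc(X)=\{y \mid y\le x \text{ for some } x\in X\}$ for its downward closure.
A point $x\in X$ is \emph{extremal} if $x\notin\conv(X\setminus\{x\})$. It
\emph{maximises $w$ over $X$} if $w\cdot x\ge w\cdot y$ for all $y\in X$. We
call a set \emph{regular} if it is convex and is the downward closure of a
non-empty compact set. Regular sets are closed.

\startpara{Stochastic games}
A game $\G$ has a finite set $S$ of states, divided into \PONE states
$S_\Box$, \PTWO states $S_\Diamond$ and stochastic states $S_\bigcirc$. Every
state $s$ has a non-empty set $\Delta(s)\subseteq S$ of successors. A
stochastic state $s$ moves to $t\in\Delta(s)$ with probability
$\Delta(s,t)>0$. A state $s$ is \emph{terminal} if $\Delta(s)=\{s\}$.

\startpara{Strategies}
A strategy of a player maps each finite path ending in one of that player's
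states to a probability distribution over the successors of that state. Let
$\Pi$ and $\Sigma$ be the sets of strategies of \PONE and \PTWO. An initial
state $s$ and a pair $(\pi,\sigma)\in\Pi\times\Sigma$ determine a probability
measure on plays $s_0s_1\ldots$, with expectation $\mathbb{E}_s^{\pi,\sigma}$.
The game is \emph{stopping} if each of these measures gives probability $1$ to
reaching a terminal state.

\startpara{Total and discounted reward}
The two objectives are given by a function $\varrho\colon S\to\mathbb{Q}^2$
that vanishes on terminal states. A vector $z\in\R^2$ is \emph{achievable} from
$s$ if
\[
  \exists\pi\in\Pi\ \ \forall\sigma\in\Sigma:\qquad
  \mathbb{E}_s^{\pi,\sigma}\Big[\sum_{j\ge0}\varrho(s_j)\Big]\ge z .
\]
The set of these vectors is $\A_s$, and the \emph{Pareto curve} $f_s$ is the
set of maximal points of its closure. For discounted reward with factor
$\delta\in(0,1)$, the sum is replaced by $\sum_{j\ge0}\delta^j\varrho(s_j)$.

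\startpara{The problems}
The \emph{two-objective total-reward problem} asks whether a given vector $z$
is achievable from a given state of a given game. The \emph{two-objective
discounted-reward problem} asks the same for discounted reward. All numbers in
the input are rational.

\subsection{Equations for achievable sets}

Consider the following equations in unknown sets $X_s\subseteq\R^2$. The first
line takes precedence over the others.
\begin{equation}\label{eq:fix}
X_s=\begin{cases}
 \dwc(\{0\}) & \text{if $s$ is terminal,}\\
 \varrho(s)+\conv\big(\bigcup_{t\in\Delta(s)}X_t\big) & \text{if } s\in S_\Box,\\
 \varrho(s)+\bigcap_{t\in\Delta(s)}X_t & \text{if } s\in S_\Diamond,\\
 \varrho(s)+\sum_{t\in\Delta(s)}\Delta(s,t)\,X_t & \text{if } s\in S_\bigcirc.
\end{cases}
\end{equation}

\begin{proposition}[cf.~\cite{CFKSW13,BKTW15}]\label{prop:eqns}
In a stopping game, the sets $\A_s$ are regular, and they form the only
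solution of \eqref{eq:fix} in regular sets.
\end{proposition}

This known fact holds for any number of objectives and is also the starting
point of \cite{BF16}. Appendix~\ref{app:eqns} proves it with our conventions.

\section{Games with two objectives}\label{sec:two}

\begin{theorem}[Brenguier and Forejt~\cite{BF16}]\label{thm:main}
Let $s$ be a state of a stopping game with two objectives. Then
$\A_s=\dwc(\conv(P))$ for a finite set $P$, and the Pareto curve $f_s$ has
finitely many extremal points.
\end{theorem}

Decidability follows as in \cite{BF16}, and we recall how.

\begin{corollary}\label{cor:dec}
The two-objective total-reward problem is decidable for stopping games. The
two-objective discounted-reward problem is decidable for all games.
\end{corollary}
\begin{proof}
Take $k$ unknown points for each state $s$, and let $V_s$ be the downward
closure of their convex hull. That the sets $V_s$ solve \eqref{eq:fix} is
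expressed by a first-order formula $\varphi_k$ over $(\R,+,\cdot,\le)$, and
satisfiability of such formulas is decidable~\cite{Tarski51}. We try
$k=1,2,\ldots$ until $\varphi_k$ is satisfiable, which happens by
Thm.~\ref{thm:main} and Prop.~\ref{prop:eqns}. By uniqueness, every satisfying
assignment has $V_s=\A_s$. Hence $z\in\A_s$ exactly when
$\varphi_k\wedge(z\in V_s)$ is satisfiable.

For discounted reward, subdivide every transition by a stochastic state of
reward $0$, which continues with probability $\delta$ and otherwise moves to a
new terminal state. The new game is stopping. Its strategies correspond to
those of the old game, and its expected total rewards are the old expected
discounted rewards. \qed
\end{proof}

\startpara{Outline of the proof of Thm.~\ref{thm:main}}
Let $W$ be the segment from $(1,0)$ to $(0,1)$, whose elements we call
\emph{weights}. We look for a finite subset of $\A_s$ that contains a maximiser
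of every weight. Sec.~\ref{sec:max} isolates the use of the stopping
assumption. Sec.~\ref{sec:perturb} shows that a single point maximises all
weights that lie close to a given weight and on one side of it.
Sec.~\ref{sec:cover} concludes by compactness of $W$.

\subsection{A maximum principle}\label{sec:max}

\begin{lemma}\label{lem:max}
Let $\G$ be stopping, and let $d\colon S\to[0,\infty)$ vanish on terminal
states. Suppose that every other state $s$ satisfies
\[
 d(s)\le\max_{t\in\Delta(s)}d(t)\ \text{ if } s\in S_\Box\cup S_\Diamond,
 \qquad
 d(s)\le\sum_{t\in\Delta(s)}\Delta(s,t)\,d(t)\ \text{ if } s\in S_\bigcirc .
\]
Then $d=0$.
\end{lemma}
\begin{proof}
Let $M$ be the set of states where $d$ is largest. A player's state in $M$ has
a successor in $M$, and a stochastic state in $M$ has all its successors in
$M$. So the two players together can keep a play that starts in $M$ inside $M$
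forever. As $\G$ is stopping, $M$ contains a terminal state, and the largest
value of $d$ is $0$. \qed
\end{proof}

\subsection{Perturbing the weights}\label{sec:perturb}

Fix distinct weights $u,v\in W$, and order the plane lexicographically:
\[
 x\prec y \quad\text{if}\quad u\cdot x<u\cdot y,
 \quad\text{or}\quad u\cdot x=u\cdot y \ \text{ and }\ v\cdot x<v\cdot y .
\]
Since $u$ and $v$ are linearly independent, this is a total order. It is
compatible with sums and positive multiples, and $x\le y$ implies
$x\preceq y$. Every regular set therefore has a $\prec$-greatest point, namely
that of a compact set generating it. Throughout this subsection we write
\[
 w=(1-\varepsilon)\,u+\varepsilon\, v,\qquad\text{where } 0<\varepsilon<1 .
\]
The next lemma handles the new corners that \PTWO creates by intersecting sets.

\begin{lemma}\label{lem:corner}
Let $C_1,\ldots,C_m\subseteq\R^2$ be convex sets whose intersection $C$ has a
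$\prec$-greatest point $p$. Suppose that each $C_j$ contains a point $q_j$ with
$u\cdot q_j\ge u\cdot p$ and $w\cdot q_j>w\cdot p$. Then $p$ maximises $w$ over
$C$.
\end{lemma}
\begin{proof}
Suppose that $x\in C$ and $w\cdot x>w\cdot p$ (see Fig.~\ref{fig:corner}).
Since $u\cdot x\le u\cdot p\le u\cdot q_j$, the segment $[x,q_j]\subseteq C_j$
contains a point $y_j$ of the line $L=\{y\mid u\cdot y=u\cdot p\}$. Both ends
of this segment exceed $p$ in weight $w$, so
\[
 0<w\cdot(y_j-p)=\varepsilon\,v\cdot(y_j-p).
\]
Thus all the $y_j$ lie on $L$ on the same side of $p$, and $p\prec y_j$. The
one nearest to $p$ belongs to every segment $[p,y_j]\subseteq C_j$, hence to
$C$. This contradicts the choice of $p$. \qed
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=1.2cm,y=1.1cm]
 \draw (-2,0) -- (4.8,0) node[right] {$L$};
 \draw[dashed] (-2,0.4) -- (4.8,-0.96) node[right] {$w\cdot y=w\cdot p$};
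 \draw[dotted,thick] (-1.5,0.9) -- (4,-0.4) -- (1.6,1.2);
 \draw[line width=1.6pt] (0,0) -- (2.308,0);
 \fill (0,0) circle (2pt) node[below] {$p$};
 \fill (4,-0.4) circle (2pt) node[right] {$x$};
 \fill (-1.5,0.9) circle (2pt) node[above] {$q_1$};
 \fill (1.6,1.2) circle (2pt) node[above] {$q_2$};
 \fill (2.308,0) circle (2pt) node[above] {$y_1$};
 \fill (3.4,0) circle (2pt) node[above right] {$y_2$};
\end{tikzpicture}
\caption{The proof of Lem.~\ref{lem:corner}, drawn with $u\cdot y$ increasing
upwards and $v\cdot y$ to the right. The bold segment would lie in
$C_1\cap C_2$.}\label{fig:corner}
\end{figure}

\begin{lemma}\label{lem:stable}
Let $\G$ be stopping, and let $p_s$ be the $\prec$-greatest point of $\A_s$.
For all sufficiently small $\varepsilon>0$ and all states $s$, the point $p_s$
maximises $w$ over $\A_s$.
\end{lemma}
\begin{proof}
For fixed points $x\prec y$, we have $w\cdot x<w\cdot y$ for all small
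$\varepsilon>0$. Let $Q$ be the finite set of all points $p_s$ and
$\varrho(s)+p_t$ with $s,t\in S$. Take any $\varepsilon$ so small that
\begin{equation}\label{eq:order}
 x\prec y \ \Longrightarrow\ w\cdot x<w\cdot y \qquad\text{for all } x,y\in Q .
\end{equation}
Define the \emph{regret} of a state by
\[
 d(s)=\max_{x\in\A_s}\,w\cdot(x-p_s)\ \ge\ 0 .
\]
We want $d=0$, so we check the hypotheses of Lem.~\ref{lem:max}. At a terminal
state, $p_s=0$ and $d(s)=0$. Now fix a non-terminal state $s$. For
$t\in\Delta(s)$, put $C_t=\varrho(s)+\A_t$ and $q_t=\varrho(s)+p_t$. Then $q_t$
is the $\prec$-greatest point of $C_t$, and the maximum of $w$ over $C_t$ is
$w\cdot q_t+d(t)$. We use the equations \eqref{eq:fix}.

\startpara{Stochastic states}
Here $\A_s=\sum_t\Delta(s,t)\,C_t$. Both the $\prec$-greatest point and the
maximum of $w$ are obtained term by term. So $p_s=\sum_t\Delta(s,t)\,q_t$ and
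$d(s)=\sum_t\Delta(s,t)\,d(t)$.

\startpara{\PONE states}
Here $\A_s=\conv(\bigcup_t C_t)$. For every $t$ we have $q_t\preceq p_s$, and
so $w\cdot q_t\le w\cdot p_s$ by \eqref{eq:order}. Therefore
\[
 d(s)=\max_t\big(w\cdot q_t+d(t)\big)-w\cdot p_s\le\max_t d(t).
\]

\startpara{\PTWO states}
Here $\A_s=\bigcap_t C_t$, so $p_s\preceq q_t$ for every $t$. If $p_s=q_t$ for
some $t$, then $\A_s\subseteq C_t$ gives $d(s)\le d(t)$. Otherwise every $t$
has $p_s\prec q_t$, so $u\cdot q_t\ge u\cdot p_s$ and, by \eqref{eq:order},
$w\cdot q_t>w\cdot p_s$. Then Lem.~\ref{lem:corner} gives $d(s)=0$. In both
cases $d(s)\le\max_t d(t)$. \qed
\end{proof}

\subsection{Covering all weights}\label{sec:cover}

We can now prove Thm.~\ref{thm:main}. Given $u\in W$, apply
Lem.~\ref{lem:stable} with $v$ equal to each endpoint of $W$ other than $u$.
This gives at most two points of $\A_s$. They maximise $u$ by definition, and
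every weight in some neighbourhood of $u$ in $W$ is maximised over $\A_s$ by
one of them. Finitely many of these neighbourhoods cover $W$. Hence some finite
set $P\subseteq\A_s$ contains a maximiser of every weight.

The set $V=\dwc(\conv(P))$ is closed, convex and contained in $\A_s$. If some
$x\in\A_s$ lay outside $V$, the separation theorem would give a vector
$w\neq0$ with $w\cdot x>\sup_{y\in V}w\cdot y$. Since $V$ is downward closed,
$w\ge0$, and after scaling $w\in W$. This contradicts the choice of $P$. So
$\A_s=V$.

Finally, a point of $f_s$ is maximal in $V$, so it is a convex combination of
points of $P$ with positive coefficients. These points are maximal too, that
is, they lie on $f_s$. Thus every extremal point of $f_s$ belongs to $P$. \qed

\begin{remark}
The proof uses the plane twice. In Lem.~\ref{lem:corner} the set $L$ is a line,
so one of the segments $[p,y_j]$ is contained in all the others. In
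Sec.~\ref{sec:cover} a weight can be perturbed in only two directions. Neither
fact holds for three objectives. The stopping assumption is less essential: it
enters only through Prop.~\ref{prop:eqns} and Lem.~\ref{lem:max}, and
Appendix~\ref{app:nonstop} does without it for non-negative rewards.
\end{remark}

\section{Conclusions}

Pareto curves of two-objective stopping games have finitely many extremal
points because lexicographic optima are stable under small changes of the
weights. This stability follows from a maximum principle and one observation
about segments in the plane. Like the proof in \cite{BF16}, ours gives no bound
on the number of extremal points, and so no complexity bound in
Cor.~\ref{cor:dec}. One way to obtain such a bound would be to control how
small $\varepsilon$ must be in \eqref{eq:order}.

\appendix

\section{Proof of Prop.~\ref{prop:eqns}}\label{app:eqns}

The arguments are standard. Let $g_s(\pi)$ be the vector whose $i$-th component
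is the infimum, over $\sigma\in\Sigma$, of the $i$-th expected total reward
from $s$ under $(\pi,\sigma)$. Then $\A_s=\dwc(g_s(\Pi))$.

\startpara{Compactness}
The sets $\Pi$ and $\Sigma$ are products of simplices, hence compact, and the
probability of each finite path is continuous in $(\pi,\sigma)$. The
probability of not having terminated after $n$ steps is therefore continuous,
and it decreases to $0$ because the game is stopping. By Dini's theorem, for
some $N$ it is at most $1/2$ after $N$ steps, for all $s$, $\pi$ and $\sigma$.
It is then at most $2^{-k}$ after $kN$ steps. So the expected reward of the
first $n$ steps converges uniformly to the expected total reward, which is thus
finite and continuous on $\Pi\times\Sigma$. It follows that $g_s$ is continuous
and $g_s(\Pi)$ is compact.

\startpara{Convexity}
We use Kuhn's construction~\cite{Kuhn53}. For a finite path $\lambda$, let
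$R_\pi(\lambda)$ be the product of the probabilities that $\pi$ gives to the
moves of \PONE along $\lambda$. Given $\pi,\pi'\in\Pi$ and $\alpha\in[0,1]$,
let $\pi''(\lambda)$ be the average of $\pi(\lambda)$ and $\pi'(\lambda)$ with
coefficients proportional to $\alpha R_\pi(\lambda)$ and
$(1-\alpha)R_{\pi'}(\lambda)$, chosen arbitrarily if both vanish. By induction
on the path, $R_{\pi''}=\alpha R_\pi+(1-\alpha)R_{\pi'}$. So, against every
$\sigma$, the measure induced by $\pi''$ is the corresponding mixture of those
induced by $\pi$ and $\pi'$. Hence
$g_s(\pi'')\ge\alpha g_s(\pi)+(1-\alpha)g_s(\pi')$, and $\A_s$ is convex.

\startpara{The equations}
The terminal case is immediate. From a non-terminal state $s$, a strategy $\pi$
consists of an arbitrary continuation $\pi_t\in\Pi$ for each successor $t$,
together with a distribution $\mu$ on $\Delta(s)$ if $s\in S_\Box$. Put
$\mu=\Delta(s,\cdot)$ if $s\in S_\bigcirc$. \PTWO also chooses continuations
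independently for different $t$, so
\begin{equation}\label{eq:rec}
 g_s(\pi)=\varrho(s)+
 \begin{cases}
  \sum_t\mu(t)\,g_t(\pi_t) & \text{if } s\in S_\Box\cup S_\bigcirc,\\
  \min_t g_t(\pi_t)\ \text{ (componentwise)} & \text{if } s\in S_\Diamond .
 \end{cases}
\end{equation}
Letting $\pi$ vary and taking downward closures gives \eqref{eq:fix}. For
$s\in S_\Box$ this uses the identity
$\bigcup_\mu\sum_t\mu(t)\A_t=\conv(\bigcup_t\A_t)$, which holds because the
sets $\A_t$ are convex.

\startpara{Uniqueness}
Let $(X_s)$ and $(Y_s)$ be solutions in regular sets. Let $d(s)$ be the least
$c\ge0$ such that $X_s\subseteq Y_s+(c,c)$, which exists by regularity. The
right-hand sides of \eqref{eq:fix} are monotone. Convex hull and intersection
commute with a common translation, and a weighted sum averages the
translations. So $d$ satisfies the hypotheses of Lem.~\ref{lem:max}, whose
proof does not use the present proposition. Thus $X_s\subseteq Y_s$ for all
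$s$, and equality follows by symmetry. \qed

\section{Generalisation to games that are not stopping}\label{app:nonstop}

This section is not needed for Thm.~\ref{thm:main}. The result applies, for
example, to the probabilities of reaching two sets of terminal states in an
arbitrary game.

\begin{theorem}
Let $\G$ be any game with $\varrho\ge0$ in which every set $\A_s$ is bounded
from above. Then the closure $X_s$ of $\A_s$ equals $\dwc(\conv(P))$ for a
finite set $P$, and $f_s$ has finitely many extremal points.
\end{theorem}
\begin{proof}
The proofs of convexity and of the equations in Appendix~\ref{app:eqns} remain
valid. The set $X_s$ is the downward closure of the closure of $g_s(\Pi)$,
which is a compact subset of $[0,\infty)^2$. So $X_s$ is regular, and its
$\prec$-greatest point $p_s$ is non-negative. The equations \eqref{eq:fix} pass
to the closures. For sums and convex hulls this is because these operations
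preserve regularity. For intersections it is because $x\in X_s$ exactly when
$x-(c,c)\in\A_s$ for all $c>0$. By Sec.~\ref{sec:cover}, it now suffices to
prove Lem.~\ref{lem:stable} for the sets $X_s$.

Choose $w$ as in \eqref{eq:order}, and write $q_t=\varrho(s)+p_t$ as before.
Define $g^n_s(\pi)$ like $g_s(\pi)$, counting only the first $n$ rewards. Then
$g^n_s(\pi)\in X_s$, and \eqref{eq:rec} holds with $g^{n+1}$ on the left and
$g^n$ on the right. We show by induction on $n$ that
$w\cdot g^n_s(\pi)\le w\cdot p_s$ for all $s$ and $\pi$. If $n=0$ or $s$ is
terminal, the left side is $0$ and the claim holds. For the inductive step we
reuse the three cases of Lem.~\ref{lem:stable}.
\begin{itemize}
\item If $s\in S_\bigcirc$, then
  $w\cdot g^{n+1}_s(\pi)\le\sum_t\Delta(s,t)\,w\cdot q_t=w\cdot p_s$.
\item If $s\in S_\Box$, then
  $w\cdot g^{n+1}_s(\pi)\le\max_t w\cdot q_t\le w\cdot p_s$.
\item If $s\in S_\Diamond$ and $p_s=q_t$ for some $t$, then
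  $w\cdot g^{n+1}_s(\pi)\le w\cdot q_t=w\cdot p_s$. If there is no such $t$,
  then $p_s$ maximises $w$ over all of $X_s$ by Lem.~\ref{lem:corner}.
\end{itemize}
It remains to see that the increasing sequence $g^n_s(\pi)$ converges to
$g_s(\pi)$. Let $c$ be the limit of its $i$-th component. The sets of
strategies $\sigma$ that hold the $i$-th expected $n$-step reward to at most
$c$ are non-empty, compact and decreasing in $n$. A strategy in their
intersection holds the expected total reward to at most $c$, by monotone
convergence, as required. Hence $w\cdot g_s(\pi)\le w\cdot p_s$ for all $\pi$,
and $p_s$ maximises $w$ over $X_s$. \qed
\end{proof}

\end{document}
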